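\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\sE}{{\mathcal E}}
\newcommand{\sG}{{\mathcal G}}
\newcommand{\sM}{{\mathcal M}}
\newcommand{\sN}{{\mathcal N}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\bL}{{\mathbb L}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\num}{{\rm num}}
\newcommand{\Num}{{\rm Num}}
\newcommand{\CH}{{\rm CH}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title[On lifting numerically trivial cycles]{On lifting numerically trivial cycles to algebraic cobordism}
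\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a smooth projective variety $X$ in characteristic zero, we study the map $\Omega^*_{\num}(X)\otimes_{\bL}\Z\to\CH^*_{\num}(X)$. We prove that its kernel is finite, and that on cycles of codimension $c$ and dimension $j$ it is killed by the least common multiple of the products $k_1\cdots k_{c-1}$ with $\sum(k_i-1)\le j$. We show that this bound is optimal for every $c$ and $j$. We also find the optimal bound for varieties with a rational point.

Over the complex numbers, we show that a prime $p$ occurs in the kernel on $j$-cycles if and only if $p\le j$. The map is an isomorphism for all complex threefolds, but not for all complex fourfolds. This corrects and sharpens a theorem of Banerjee and Park.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth projective variety over a field $k$ of characteristic $0$. The algebraic cobordism $\Omega^*(X)$ of Levine and Morel \cite{LM} is an algebra over the Lazard ring $\bL$, and the canonical map $\phi:\Omega^*(X)\to\CH^*(X)$ identifies $\Omega^*(X)\otimes_{\bL}\Z$ with the Chow ring. Banerjee and Park \cite{BP} introduced the quotient $\Omega^*_{\num}(X)=\Omega^*(X)/\sN^*(X)$, where $\sN^*(X)$ is the kernel of the $\bL$-valued intersection pairing. Their comparison theorem \cite[Theorems 1.3, 3.4]{BP} asserts that
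\[
\overline\phi{}^{\num}:\Omega^*_{\num}(X)\otimes_{\bL}\Z\longrightarrow\CH^*_{\num}(X)
\]
is an isomorphism, and they deduce that $\Omega^*_{\num}(X)$ is finitely generated over $\bL$.

The map $\overline\phi{}^{\num}$ is onto. If $\Num^*(X)\subset\CH^*(X)$ denotes the group of numerically trivial cycles, its kernel is
\[
T^*(X):=\Num^*(X)/\phi(\sN^*(X)).
\]
So the question is whether a numerically trivial cycle lifts to a numerically trivial cobordism cycle. The proof in \cite{BP} takes this for granted, when it passes from $\phi(\alpha)\in\Num^*(X)$ to $\alpha\in\sN^*(X)+\bL_{>0}\cdot\Omega^*(X)$. In fact such a lift need not exist. The aim of this paper is to find exactly which multiple of a numerically trivial cycle always lifts.

We begin in \S\ref{sec:rec} with a stronger form of the finiteness assertion, whose proof does not use the comparison.

\begin{theorem}\label{thm:finite}
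The $\bL$-module $\Omega^*_{\num}(X)$ has a finite resolution by finitely generated free modules. The group $T^*(X)$ is finite, and it vanishes if and only if $\Omega^*_{\num}(X)$ is free.
\end{theorem}

Clearly $T^0(X)=0$. For $c\ge1$ and $j\ge0$, put
\[
e(c,j):=\lcm\Big\{k_1\cdots k_{c-1}\ \Big|\ k_i\ge1,\ \sum_i(k_i-1)\le j\Big\},
\]
and put $e(c,-1):=1$. Thus $e(1,j)=1$ and $e(2,j)=\lcm(1,\ldots,j+1)$. For $c>j$ one gets the Todd denominator $\prod_pp^{\lfloor j/(p-1)\rfloor}$, familiar from the integrality theorems for the Chern character (see \cite{Haution}). Our main result consists of the next two theorems, proven in \S\ref{sec:upper} and \S\ref{sec:lower}.

\begin{theorem}\label{thm:upper}
Let $X$ be a smooth projective variety of dimension $c+j$, with $c\ge1$ and $j\ge0$. Then $T^c(X)$ is killed by $e(c,j)$. If $X$ has a $0$-cycle of degree $1$, then $T^c(X)$ is killed by $e(c,j-1)$.
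\end{theorem}

\begin{theorem}\label{thm:lower}
Both bounds are optimal for all $c\ge1$ and $j\ge0$. More precisely, over a suitable purely transcendental extension of any given field of characteristic $0$, there are
\begin{enumerate}
\item a smooth projective $X$ of dimension $c+j$ such that $T^c(X)$ has exponent $e(c,j)$;
\item a smooth projective $X$ of dimension $c+j$, with a rational point, such that $T^c(X)$ has exponent $e(c,j-1)$.
\end{enumerate}
\end{theorem}

These examples depend on the base field being far from algebraically closed. One may therefore hope that the comparison theorem survives over $\C$, where Theorem \ref{thm:upper} proves it up to dimension $3$. In \S\ref{sec:complex} we show that it fails in dimension $4$, and that on $j$-cycles every prime allowed by Theorem \ref{thm:upper} occurs:

\begin{theorem}\label{thm:complex}
Let $p$ be a prime and let $c,j\ge p$. There is a smooth projective complex variety $X$ of dimension $c+j$ such that $T^c(X)$ has an element of order $p$.
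\end{theorem}

A prime $p$ divides $e(c,j)$ exactly when $c\ge2$ and $p\le j+1$. Hence these theorems give the exact range of validity of the comparison theorem:

\begin{corollary}
Let $c,j\ge0$, and consider smooth projective varieties of dimension $c+j$.
\begin{enumerate}
\item The map $\overline\phi{}^{\num}$ is bijective in codimension $c$ for all of them, over all fields of characteristic $0$, if and only if $c\le1$ or $j=0$. After localization at $p$, the condition becomes $c\le1$ or $j\le p-2$.
\item It is bijective in codimension $c$ for all complex ones if and only if $c\le1$ or $j\le1$. In particular, $\Omega^*_{\num}(X)$ is free for every complex threefold, but not for every complex fourfold.
\end{enumerate}
\end{corollary}

We do not determine the optimal exponent over $\C$ for all $c$ and $j$. In particular, Theorem \ref{thm:complex} does not treat the range $2\le c<p\le j$.

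Here is how this relates to earlier work. The $\bL$-module $\Omega^*(X)$ itself was studied by Vishik \cite{V1} and Sechin \cite{Sechin}. Numerical versions of oriented theories, mainly with torsion coefficients, were studied by Vishik in \cite{V2,V3}. That $T^*(X)$ can be nonzero over a non-closed field can be read off from Vishik and Yagita \cite{VY}: the cobordism of a Pfister quadric injects into that of the split quadric, so that $\sN^*=0$, while its Chow groups may have torsion. We know of no earlier optimal bound, and of no earlier example over $\C$.

The proofs borrow several ideas. In \S\ref{sec:upper} we use a theorem of Vishik on generation by divisors, and we adapt the proof of Hazewinkel's functional equation lemma \cite[\S 2]{Haz}. In \S\ref{sec:lower} we use the covers of Bloch and Gieseker \cite{BG}, and generic complete intersections as in \cite{V2,V3}. The starting point of \S\ref{sec:complex} is Koll\'ar's degeneration argument \cite{Kollar}, which Soul\'e and Voisin \cite{SV} applied to torsion cycles.

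\medskip
\noindent\textbf{Conventions:} All fields have characteristic $0$. Varieties are integral and quasi-projective. Subscripts $\Q$ and $(p)$ denote tensor products with $\Q$ and $\Z_{(p)}$. In intersection products, we write $L$ for $c_1(L)$.

\section{Recollection and first properties}\label{sec:rec}

In this section, $X$ is a smooth projective variety with structure morphism $\pi$. By definition, $\alpha\in\sN^*(X)$ if $\pi_*(\alpha\cdot\beta)=0$ in $\Omega^*(k)=\bL$ for all $\beta\in\Omega^*(X)$. This is a graded ideal, and the projection formula shows that it is preserved by push-forwards. Recall that $\CH^*_{\num}(X)$ is a free abelian group of finite rank.

\subsection{Chern numbers}
Let $b=(b_1,b_2,\ldots)$ be variables, with $b_i$ of degree $-i$. The universal property of $\Omega^*$, applied to the twisted Chow theory (\cite[Theorem 1.2.6, \S\S 4.1.9, 7.4.2]{LM}), gives a graded ring homomorphism
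\[
\vartheta:\Omega^*(X)\to\CH^*(X)[b]
\]
with the following standard properties. It reduces to $\phi$ at $b=0$. On a point, it is an injection $\bL\to\Z[b]$ which is rationally bijective. One has $\vartheta(\pi_*\alpha)=\deg(\vartheta(\alpha)\cdot\tau_X)$ for a class $\tau_X\in1+\CH^{>0}(X)[b]$. Finally, if $\log_{\bL}$ is the logarithm of the universal formal group law, then for every line bundle $L$,
\begin{equation}\label{eq:log}
\vartheta\big(\log_{\bL}c_1^\Omega(L)\big)=c_1(L)\quad\text{in }\CH^*(X)_\Q[b].
\end{equation}

\begin{lemma}\label{lem:theta}
We have $\sN^*(X)=\vartheta^{-1}(\Num^*(X)[b])$. The resulting injection $\Omega^*_{\num}(X)\to\CH^*_{\num}(X)[b]$ is rationally bijective.
\end{lemma}

\begin{proof}
The image of $\vartheta_\Q$ is a graded $\Q[b]$-submodule that maps onto $\CH^*(X)_\Q$. So $\vartheta_\Q$ is onto by the graded Nakayama lemma. Since $\tau_X$ is a unit, it follows that $\alpha\in\sN^*(X)$ if and only if $\deg(\vartheta(\alpha)\cdot y)=0$ for all $y\in\CH^*(X)$.
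\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Put $M=\Omega^*_{\num}(X)$, and let $\rho$ be the rank of $\CH^*_{\num}(X)$. By Lemma \ref{lem:theta}, each graded piece of $M$ is a finitely generated group, and $M_\Q$ is free of rank $\rho$ over $\bL_\Q$. The group $M\otimes_{\bL}\Z$ is a quotient of $\CH^*(X)$, so it lives in finitely many degrees. Hence it is finitely generated of rank $\rho$, and $T^*(X)$ is its torsion subgroup, which is finite.

By the graded Nakayama lemma, $M$ is finitely generated. If $T^*(X)=0$, then $M$ has rank $\rho$ and is generated by $\rho$ elements, so it is free. The converse is clear.

Pairing with a finite set of homogeneous generators embeds $M$ into a graded free module $\bL^r$. The coordinates of the generators lie in a subring $\bL'=\Z[a_1,\ldots,a_n]$ of the polynomial ring $\bL$. As $\bL$ is flat over $\bL'$, we get $M=M'\otimes_{\bL'}\bL$ for a finitely generated graded $\bL'$-module $M'$. A finite graded free resolution of $M'$ gives one of $M$.
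\end{proof}

\subsection{Comparison with $K$-theory}
For a smooth variety $U$, let $F^cK_0(U)$ be the filtration by codimension of support. The map $\kappa:\Omega^*(U)\to K_0(U)$, $[f:Y\to U]\mapsto f_*[\sO_Y]$, is a ring homomorphism compatible with pull-backs and push-forwards (\cite[Theorem 1.2.6]{LM}). By resolution of singularities, it sends $\Omega^c(U)$ onto $F^cK_0(U)$. It induces the usual surjection $\CH^c(U)\to F^c/F^{c+1}$, which therefore respects products and pull-backs. We call $\xi\in F^cK_0(U)$ a \emph{lift} of $x\in\CH^c(U)$ if they agree in $F^c/F^{c+1}$. All our lower bounds come from the following:

\begin{lemma}\label{lem:K}
Let $\xi$ be a lift of $x\in\Num^c(X)$. If $nx=0$ in $T^c(X)$, then $n\ch(\xi)\in\ch(F^{c+1}K_0(X))$ in $\CH^*_{\num}(X)_\Q$.
\end{lemma}

\begin{proof}
Write $nx=\phi(\alpha)$ with $\alpha\in\sN^c(X)$. Then $n\xi-\kappa(\alpha)\in F^{c+1}K_0(X)$. Since $\kappa$ is onto, $\chi(\kappa(\alpha)\cdot\eta)=0$ for all $\eta\in K_0(X)$. By Riemann--Roch, $\ch\kappa(\alpha)$ is numerically trivial.
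\end{proof}

\section{Lifting numerically trivial cycles}\label{sec:upper}

By \eqref{eq:log}, a numerically trivial polynomial in divisors has a numerically trivial lift with $\Q$-coefficients, namely the same polynomial in the logarithms. So does every multiple of it by a cobordism class. We look for a multiplier that clears the denominators and whose constant term is as small as possible.

\subsection{An integrality result}
Fix a prime $p$. The exponent of $p$ in $e(c,j)$ is
\begin{equation}\label{eq:nu}
\max\Big\{r_1+\cdots+r_{c-1}\ \Big|\ r_i\ge0,\ \sum_i(p^{r_i}-1)\le j\Big\}.
\end{equation}
Let $A=\Z_{(p)}[v_1,v_2,\ldots]$, and let $w=(w_1,\ldots,w_s)$ be variables. Let $\sigma$ be the $\Q$-algebra endomorphism of $A_\Q[[w]]$ that raises each $v_i$ and each $w_i$ to its $p$-th power. Define a series $\ell$ in one variable by
\begin{equation}\label{eq:haz}
\ell(w_1)=w_1+\sum_{i\ge1}\frac{v_i}{p}\,\sigma^i\big(\ell(w_1)\big).
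\end{equation}
It is the logarithm of the universal $p$-typical formal group law, and every formal group law over a $\Z_{(p)}$-algebra is strictly isomorphic to a $p$-typical one (\cite[\S\S 15--16]{Haz}). In this subsection, degree means degree in $w$.

\begin{proposition}\label{prop:series}
Let $q\in\Z[t_1,\ldots,t_s]$ be homogeneous of degree $c\ge1$, and put $z=q(\ell(w_1),\ldots,\ell(w_s))$. Let $D\ge c$, and let $\nu$ be the exponent of $p$ in $e(c,D-c)$. Then there are $a\in A[w]$ and $U\in A_\Q[[w]]$ such that $U(0)=p^\nu$ and $a\equiv Uz$ modulo terms of degree $>D$.
\end{proposition}

\begin{proof}
\textbf{Step 1.} We find a functional equation for $z$. For a finite set $S=\{n_1<\cdots<n_m\}$ of positive integers, put $v_S=\prod_{i=1}^m(v_{n_i-n_{i-1}})^{p^{n_{i-1}}}$, where $n_0=0$. Put $\max\emptyset=0$. Iterating \eqref{eq:haz} gives
\[
\ell(w_1)=\sum_Sp^{-|S|}\,v_S\,w_1^{p^{\max S}}.
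\]
If $n\in S$, write $S=S'\sqcup(n+S'')$ with $\max S'=n$. Then the term of $S$ is $p^{-|S'|}v_{S'}$ times $\sigma^n$ of the term of $S''$.

Each monomial of $q$ thus contributes to $z$ a sum over tuples $(S_1,\ldots,S_c)$. Let $g$ be the total contribution of the tuples with $\bigcap S_i=\emptyset$. Sorting the other tuples by the least element $n$ of $\bigcap S_i$, we obtain
\[
z=g+\sum_{n\ge1}\gamma_n\,\sigma^n(z).
\]
Here $\gamma_n$ is the sum of $\prod_ip^{-|S_i|}v_{S_i}$ over the tuples of subsets of $\{1,\ldots,n\}$ with intersection $\{n\}$. For these tuples, $\sum|S_i|\le(c-1)n+1$. Hence $\delta_n:=p^{(c-1)n+1}\gamma_n$ lies in $A$. For $h\ge0$, put $z_h=p^{\nu-(c-1)h}z$ and $g_h=p^{\nu-(c-1)h}g$. Then
\begin{equation}\label{eq:fe}
z_h=g_h+\sum_{n\ge1}\frac{\delta_n}{p}\,\sigma^n(z_{h+n}).
\end{equation}

\noindent\textbf{Step 2.} We claim that $g_h$ has coefficients in $A$ in degrees $\le D/p^h$. Take a tuple with empty intersection, put $r_i=\max S_i$, and suppose that $r_c$ is the least of them. Each integer in $[1,r_c]$ is missing from some $S_i$, so $\sum|S_i|\le r_1+\cdots+r_{c-1}$. The term of this tuple has degree $\sum p^{r_i}$. If this is at most $D/p^h$, then $\sum_{i<c}(p^{r_i+h}-1)\le D-c$. By \eqref{eq:nu}, we get $r_1+\cdots+r_{c-1}\le\nu-(c-1)h$, which proves the claim.

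\noindent\textbf{Step 3.} Write $\equiv_h$ for equality modulo terms of degree $>D/p^h$. Define $\lambda_0=1$ and $\lambda_m=\sum_{n=1}^m(\delta_n/p)\,\sigma^n(\lambda_{m-n})$, so that $p^m\lambda_m\in A$. By descending induction on $h$, we construct $a_h\in A[w]$ and $U_h\in A_\Q[[w]]$ with
\begin{equation}\label{eq:ind}
z_h\equiv_h\sum_{m\ge0}\lambda_m\,a_{h+m}^{p^m},\qquad a_h\equiv_hU_hz,\qquad U_h(0)=p^{\nu-(c-1)h}.
\end{equation}
If $p^h>D$, take $a_h=0$ and $U_h$ constant. Suppose \eqref{eq:ind} holds for all larger indices. As $\sigma^n$ multiplies degrees by $p^n$, equation \eqref{eq:fe} gives
\[
z_h\equiv_hg_h+\sum_{n\ge1,\ m\ge0}\frac{\delta_n}{p}\,\sigma^n(\lambda_m)\,\big(\sigma^na_{h+n+m}\big)^{p^m}.
\]
For $a\in A[w]$ we have $\sigma^na\equiv a^{p^n}$ modulo $p$, and hence $(\sigma^na)^{p^m}\equiv a^{p^{n+m}}$ modulo $p^{m+1}$. Together with Step 2, this shows that
\[
z_h-\sum_{m\ge1}\lambda_m\,a_{h+m}^{p^m}
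\]
has coefficients in $A$ in degrees $\le D/p^h$. Let $a_h$ be its truncation to these degrees. This gives the first congruence.

For $m\ge1$, write $a_{h+m}=U_{h+m}z+R$, where all terms of $R$ have degree $>D/p^{h+m}$. Then $R^{p^m}\equiv_h0$. Neither $z$ nor $R$ has a constant term. So, by the binomial theorem, $a_{h+m}^{p^m}\equiv_hU'z$ for some $U'$ with $U'(0)=0$. This gives the rest of \eqref{eq:ind}. Finally, take $a=a_0$ and $U=U_0$.
\end{proof}

\subsection{The upper bound}
We use the following result.

\begin{theorem}[{Vishik \cite[Theorem 6.1]{V2}}]\label{thm:vishik}
Let $X$ be a smooth projective variety and $x\in\CH^c(X)$. There is a birational morphism $f:\widetilde X\to X$, with $\widetilde X$ smooth projective, such that $f^*x$ is a polynomial with integer coefficients in divisor classes.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Let $d=c+j$ and $x\in\Num^c(X)$. Take $f$ as in Theorem \ref{thm:vishik}. Then $f^*x$ is numerically trivial, $f_*f^*x=x$, and $f_*$ preserves $\sN^*$. Also, a $0$-cycle of degree $1$ pulls back to one of degree $1$. So we may assume that $x=q(c_1(L_1),\ldots,c_1(L_s))$ for an integral form $q$ of degree $c$.

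It is enough to work at one prime $p$. Choose a homomorphism $A\to\bL_{(p)}$ and a series $\gamma(u)=u+\cdots\in\bL_{(p)}[[u]]$ with $\log_{\bL}(u)=\ell(\gamma(u))$. Take $\nu$, $a$ and $U$ as in Proposition \ref{prop:series}, and let $\beta\in\Omega^*(X)_{(p)}$ be the value of $a$ at $w_i=\gamma(c_1^\Omega(L_i))$. Since $a\equiv p^\nu q(w)$ modulo terms of degree $>c$, the codimension $c$ component of $\phi(\beta)$ is $p^\nu x$. By \eqref{eq:log},
\begin{equation}\label{eq:beta}
\vartheta(\beta)\in x\cdot\CH^*(X)_\Q[b]+\CH^{>D}(X)_\Q[b].
\end{equation}
Take $D=d$. Then $\beta\in\sN^*(X)_{(p)}$ by Lemma \ref{lem:theta}, so $p^\nu x=0$ in $T^c(X)_{(p)}$. This proves the first assertion.

For the second, we may assume $j\ge1$, because $e(c,0)=1$. Let $o\in\Omega^d(X)$ lift a $0$-cycle of degree $1$. Take $D=d-1$, and put $\beta'=\beta-\pi_*(\beta)\cdot o$. By \eqref{eq:beta}, $\vartheta(\beta')$ is numerically equivalent to a $0$-cycle with coefficients in $\Q[b]$. Its degree is $\vartheta(\pi_*\beta')=0$. Hence $\beta'\in\sN^*(X)_{(p)}$. Since $c<d$, the codimension $c$ component of $\phi(\beta')$ is still $p^\nu x$.
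\end{proof}

\section{Optimality of the bound}\label{sec:lower}

Fix $c\ge2$ and $j\ge1$, and put $d=c+j$. We first find an element of order divisible by $e(c,j)$ in a truncated polynomial ring, and then realize it on a variety.

\subsection{A computation with power series}
Take variables $t_{il}$ for $0\le i\le j$ and $1\le l\le c$, and put
\[
q(t)=\sum_{i=0}^jt_{i1}\cdots t_{ic},\qquad R=\Q[t]/\big((q(t))+(t)^{d+1}\big),\qquad u_{il}=\exp(t_{il})-1.
\]
Let $I\subset R$ be the subgroup generated by the monomials in $u$ of degree $>c$. It is a lattice in $R^{>c}$, and $q(u)\in R^{>c}$.

\begin{lemma}\label{lem:order}
There is a linear form $\psi_R:R\to\Q$ such that $\psi_R(I)\subset\Z$ and the order of $\psi_R(q(u))$ in $\Q/\Z$ is divisible by $e(c,j)$.
\end{lemma}

\begin{proof}
Let $n$ be the order of $q(u)$ in $R^{>c}/I$. Write $q(u)$ as a rational multiple of a primitive vector of $I$, and choose $\psi_R$ integral on $I$ and equal to $1$ on that vector. Then $\psi_R(q(u))$ has order $n$. It remains to show that $e(c,j)$ divides $n$.

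By the definition of $n$, there is $U\in\Q[[u]]$ with $U(0)=n$ such that $U\cdot q(\log(1+u))$ has integer coefficients in degrees $\le d$. Let $U_0$ be obtained from $U$ by setting $u_{0c}=\cdots=u_{jc}=0$, and put
\[
G(w)=\prod_{l=1}^{c-1}\frac{\log(1+w_l)}{w_l},\qquad\mathbf u_i=(u_{i1},\ldots,u_{i,c-1}).
\]
Take the part of $U\cdot q(\log(1+u))$ that is linear in $u_{0c},\ldots,u_{jc}$. Its coefficient of $u_{ic}$ is $u_{i1}\cdots u_{i,c-1}\,U_0\,G(\mathbf u_i)$. So $U_0\,G(\mathbf u_i)$ is integral in degrees $\le j$, for every $i$.

For $S\subset\{0,\ldots,j\}$, let $U_S(w)$ be obtained from $U_0$ by setting $\mathbf u_i=w$ for $i\in S$ and $\mathbf u_i=0$ for $i\notin S$. Then $U_\emptyset=n$, and $U_SG$ is integral in degrees $\le j$ when $S\ne\emptyset$. A monomial of degree $\le j$ misses one of the $j+1$ blocks $\mathbf u_i$, so $\sum_S(-1)^{|S|}U_S$ vanishes in degrees $\le j$. Hence $nG$ is integral in degrees $\le j$. The coefficient of $\prod w_l^{k_l-1}$ in $G$ is $\pm1/(k_1\cdots k_{c-1})$, and the lemma follows.
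\end{proof}

\subsection{Generic constructions}
We will use the following observation twice.

\begin{lemma}\label{lem:generic}
Let $P$ be a smooth variety, $S$ a finite dimensional vector space, and $\mathcal X\subset P\times S$ a vector subbundle that dominates $S$. Then the generic fiber $X$ of $\mathcal X\to S$ is a smooth variety over $k(S)$, and $\CH^*(P)\to\CH^*(X)$ is onto.
\end{lemma}

\begin{proof}
The scheme $X$ is a limit of open subsets of the smooth variety $\mathcal X$. Apply homotopy invariance and localization.
\end{proof}

\begin{lemma}\label{lem:root}
Let $B$ be a smooth projective variety of dimension $>d$ with a rational point, $L$ a line bundle on $B$, and $N\ge1$. Then there are a purely transcendental extension $K/k$, a smooth projective $K$-variety $B'$ with a rational point, a finite surjection $f:B'\to B_K$, and an $N$-th root $L'$ of $f^*L$, such that $f^*\CH^*(B)$ and $c_1(L')$ generate the ring $\CH^*(B')$ in degrees $\le d$.
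\end{lemma}

\begin{proof}
After twisting by an $N$-th power, we may assume that $L$ embeds $B$ in $\P^m$. Let $o\in B(k)$. Let $S$ be the space of square matrices of size $m+1$ that send the line $o$ into the line spanned by $(1,\ldots,1)$. Consider the triples $(y,z,g)\in B\times\P^m\times S$ such that $g$ sends the line $y$ into the line spanned by $(z_0^N,\ldots,z_m^N)$. Let $B'$ be the generic fiber over $S$, and let $L'$ be the pull-back of $\sO_{\P^m}(1)$.

The generic $g$ is invertible, so $B'\to B_K$ is a base change of the $N$-th power map of $\P^m$. It is thus finite and flat. It is \'etale over $o$, and there is a rational point over $o$. Over $(B\setminus\{o\})\times\P^m$, the triples form a vector subbundle. So Lemma \ref{lem:generic} applies to the complement of a finite subset of $B'$, and gives the remaining assertions.
\end{proof}

\begin{proposition}\label{prop:B}
Over a purely transcendental extension of $k$, there are a smooth projective variety $B$ of dimension $>2d+2$ with a rational point, a torsion class $x\in\CH^c(B)$ with a lift $\xi$, and a graded ring homomorphism $\theta:\CH^*_{\num}(B)_\Q\to R$, such that
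\[
\theta(\ch\xi)=q(u)\qquad\text{and}\qquad\theta\big(\ch F^{c+1}K_0(B)\big)\subset I.
\]
\end{proposition}

\begin{proof}
\textbf{Step 1.} The exponentials of integral linear forms span $\Q[t]/(t)^{d+1}$. So there are integral linear forms $\mu_1,\ldots,\mu_m,\mu_1',\ldots,\mu_m'$ and an integer $n_0>0$ with
\begin{equation}\label{eq:exp}
\sum_a\big(\exp\mu_a-\exp\mu_a'\big)\equiv n_0\,q(t)\mod(t)^{d+1}.
\end{equation}
The two lists have the same length because $q(0)=0$. Adding the same forms to both lists, we may assume that $m>d$ and that the $\mu_a$ span $R^1$.

Let $B_0$ parametrize an $m$-dimensional subspace of $k^{2m}$ together with two complete flags in it. It is cellular, of dimension $2m^2-m>2d+2$. Its Chow ring is generated by the Chern roots $h_a,h_a'$ of the two flags. In degrees $\le m$, the relations are generated by the equalities of the elementary symmetric functions of $h$ and $h'$; rationally, we may use power sums instead. By \eqref{eq:exp}, the rule $h_a\mapsto\mu_a$, $h_a'\mapsto\mu_a'$ defines a graded homomorphism $\theta_0:\CH^*(B_0)_\Q\to R$.

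Put $V=\CH^1(B_0)_\Q$ and
\[
Q=\frac1{c!\,n_0}\sum_a\big(h_a^c-(h_a')^c\big)\in{\rm Sym}^cV.
\]
Then $Q$ vanishes in $\CH^c(B_0)_\Q$, and it maps to $q(t)$ in ${\rm Sym}^cR^1$. Choose a basis of $V$ consisting of lifts $\tau_{il}$ of the $t_{il}$ and of a basis $\rho$ of $\ker(\theta_0|_V)$. As a polynomial in this basis, $Q$ satisfies $Q(\tau,0)=q(\tau)$. After dividing $\rho$ by a suitable integer, $Q(\tau,\rho)$ has integer coefficients.

\noindent\textbf{Step 2.} Choose $N\ge1$ such that $\Pic(B_0)$ lies in the lattice $\Lambda$ with basis $(\tau/N,\rho/N)$. Repeated use of Lemma \ref{lem:root} gives a finite surjection $f:B\to(B_0)_K$ and line bundles $L_1,\ldots,L_s$ whose rational classes are the pull-backs of this basis. Moreover, $B$ has a rational point, and $\CH^*(B)$ is generated in degrees $\le d$ by divisors whose rational classes lie in $f^*\Lambda$.

The map $f^*:\CH^*(B_0)_\Q\to\CH^*_{\num}(B)_\Q$ is injective, since the intersection pairing of $B_0$ is nondegenerate. So it is bijective in degrees $\le d$. Define $\theta$ by $\theta f^*=N^i\theta_0$ in degree $i\le d$, and by zero in higher degrees. It sends $\Pic(B)$ to integral linear forms, and $(L_1,\ldots,L_s)$ to $(t,0)$.

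The class $x=Q(c_1(L_1),\ldots,c_1(L_s))$ vanishes rationally. It has the lift $\xi=Q([L_1]-1,\ldots,[L_s]-1)$, and $\theta(\ch\xi)=Q(u,0)=q(u)$. Modulo $F^{d+1}$, the group $F^{c+1}K_0(B)$ is generated by products of more than $c$ classes of the form $[L]-1$. The map $\theta\circ\ch$ sends these into $I$, and it kills $F^{d+1}$.
\end{proof}

It remains to lower the dimension without creating new relations.

\begin{proposition}\label{prop:cut}
Let $B$ be a smooth projective variety of dimension $n>2d+2$ with a rational point. Let $\psi$ be a linear form on $\CH^*_{\num}(B)_\Q$ that vanishes in degrees $>d$ and is integral on $\ch F^{c+1}K_0(B)$. Let $\delta\in\{0,1\}$.

Then, over a purely transcendental extension, there are a smooth projective variety $X$ of dimension $d+\delta$, a morphism $f:X\to B$, and a linear form $\Psi$ on $\CH^*_{\num}(X)_\Q$ that is integral on $\ch F^{c+1}K_0(X)$ and satisfies
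\[
\Psi(\ch f^*\omega)\equiv\psi(\ch\omega)\mod\Z\qquad\text{for all }\omega\in K_0(B).
\]
If $\delta=1$, then $X$ has a rational point.
\end{proposition}

\begin{proof}
Put $d'=d+\delta$ and $r=n-d'$, so that $2r>n$. For $0\le a\le d'$, choose $\gamma_a\in\CH_a(B)_\Q$ such that $\psi=\deg(\gamma_a\cdot-)$ in codimension $a$. The numbers $\psi(\ch_a\omega)$, for $\omega\in K_0(B)$, have bounded denominators. Choose $M\ge1$ such that $M\psi(\ch_a\omega)\in d!\,\Z$ for all $a$ and $\omega$.

If the Chern character of $\varepsilon\in K_0(B)$ lives in degrees $\ge r$, then the rational Segre classes of $\varepsilon$ are $s_i=(-1)^i(i-1)!\ch_i$ for $i\ge1$, because $2r>n$. As $\ch$ is rationally bijective, there are $\varepsilon\in K_0(B)$ and $N\ge1$ with $s_{r+i}(\varepsilon)=NM^i\gamma_{d'-i}$ for $0\le i\le d'$.

Let $M'$ be a sufficiently divisible integer, depending on $M$, $N$ and $n$. Write $\varepsilon=[\sE_1]-[\sE_2]$, let $H$ be ample, and put $\sE=(\sE_1\oplus\sE_2^{\oplus(m-1)})\otimes H^{-m'}$. For sufficiently divisible $m$ and $m'$, the Segre classes of $\sE$ and $\varepsilon$ agree modulo $M'$, and $\sO(1)$ is very ample on the bundle $\P(\sE)$ of lines in $\sE$.

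Let $X\subset\P(\sE)$ be the intersection of ${\rm rk}\,\sE-1+r$ generic members of $|\sO(1)|$. If $\delta=1$, we take them generic among those through a fixed rational point; then $X$ is smooth at this point. Apply Lemma \ref{lem:generic}, away from that point if $\delta=1$. It shows that $X$ is a smooth variety of dimension $d'$, and that $\CH^*(\P(\sE))\to\CH^*(X)$ is onto in degrees $\le d$. For $\zeta=c_1(\sO(1))$ and $\alpha\in\CH^a(B)$ with $a\le d'$, we have
\begin{equation}\label{eq:deg}
\deg_X(\zeta^{d'-a}f^*\alpha)=\deg_B(s_{n-a}(\sE)\,\alpha)\equiv NM^{d'-a}\psi(\alpha)\mod M'.
\end{equation}

Define $\Psi(y)=N^{-1}\deg_X\big(y\cdot\sum_{i\ge\delta}(\zeta/M)^i\big)$. It vanishes in degrees $>d$. Write $(\exp\zeta-1)^h=\sum_ia_{h,i}\zeta^i$. Since $M'$ is sufficiently divisible, \eqref{eq:deg} gives
\[
\Psi\big(\ch(f^*\omega\cdot([\sO(1)]-1)^h)\big)\equiv\sum_{a+i\le d}a_{h,i}\,M^i\,\psi(\ch_a\omega)\mod\Z
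\]
for all $\omega\in K_0(B)$ and $h\ge0$. For $h=0$, the right side is $\psi(\ch\omega)$. For $h\ge1$, it is an integer by the choice of $M$. Modulo $F^{d+1}$, the group $F^{c+1}K_0(X)$ is generated by the classes $f^*\omega\cdot([\sO(1)]-1)^h$ with $\omega\in F^{c+1-h}K_0(B)$. Hence $\Psi\circ\ch$ is integral on it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Apply Proposition \ref{prop:cut} to the variety $B$ of Proposition \ref{prop:B} and to $\psi=\psi_R\circ\theta$. The class $f^*x$ is torsion, hence numerically trivial, and $f^*\xi$ is a lift of it. If $nf^*x=0$ in $T^c(X)$, then $n\psi_R(q(u))\in\Z$ by Lemma \ref{lem:K}. So $e(c,j)$ divides $n$ by Lemma \ref{lem:order}.

In view of Theorem \ref{thm:upper}, the case $\delta=0$ proves (1) for $(c,j)$, and the case $\delta=1$ proves (2) for $(c,j+1)$. In the remaining cases the bound is $1$, and projective space attains it.
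\end{proof}

\section{Complex varieties}\label{sec:complex}

Let $k=\C$ and fix a prime $p$. Lemma \ref{lem:generic} is no longer available, and we replace it by a control of the degrees of curves. We first construct the required cycle on a variety with isolated singularities. A desingularization alone need not keep it numerically trivial, so we pass to a suitably ramified cover.

\subsection{Degrees of curves}

\begin{definition}
A line bundle on a projective scheme $Y$ is \emph{$p$-null} if its degree on every integral curve of $Y$ is divisible by $p$.
\end{definition}

Pull-backs of $p$-null line bundles are $p$-null.

\begin{lemma}\label{lem:crit}
Let $L$ be $p$-null on a smooth projective variety $X$ of dimension $c+p$. Let $\xi$ be a lift of $x\in\Num^c(X)$. If $\chi(\xi\cdot([L]-1))$ is prime to $p$, then the order of $x$ in $T^c(X)$ is divisible by $p$.
\end{lemma}

\begin{proof}
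By Lemma \ref{lem:K} and Riemann--Roch, it suffices to show that $p$ divides $\chi(\xi'\cdot([L]-1))$ for $\xi'\in F^{c+1}K_0(X)$. We may take $\xi'=f_*[\sO_Z]$ with $Z$ smooth projective of dimension $m\le p-1$. The number is then $\sum_{i=1}^m\deg(L^i\cdot{\rm Td}_{m-i}(Z))/i!$. All denominators here are prime to $p$, and each term is the degree of $L$ on a $1$-cycle with coefficients in $\Z_{(p)}$.
\end{proof}

The next lemma is a relative form of Koll\'ar's argument.

\begin{lemma}\label{lem:kollar}
Let $L$ and $H$ be line bundles on a smooth projective variety $P$, with $H$ ample. Let $\Gamma\subsetneq P$ be a reduced closed subscheme on which $L$ is $p$-null. Let $M$ be sufficiently divisible. Then, in each coset of $H^0(H^M\otimes I_\Gamma)$ in $H^0(H^M)$, the very general member defines a hypersurface on which $L$ is $p$-null.
\end{lemma}

\begin{proof}
Since Hilbert schemes are proper, the members of $|H^M|$ on which $L$ is not $p$-null form a countable union of closed subsets. The closure in $|H^M|$ of the image of a coset contains $|H^M\otimes I_\Gamma|$. So it is enough to find one member of $|H^M\otimes I_\Gamma|$ on which $L$ is $p$-null. By taking powers, it is enough to do so for one $M$.

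Let $n=\dim P$, and let $\widetilde P$ be the blow-up of $\Gamma$, with exceptional divisor $E$. Choose $a>0$ such that $\widetilde H=H^a(-E)$ is ample. There is a finite flat surjection $g:P'\to\widetilde P$ such that $g^*L$ is a $(p\cdot n!)$-th power: twist $L$ by such a power to make it very ample, and pull back the power map of projective space.

Take $m$ so large that the sections of $g^*\widetilde H^m$ separate any $n+1$ points. The $(n+1)$-tuples of distinct points in a common fiber of $g$ form a family of dimension $\le n$. So a general section $s$ vanishes at no more than $n$ points of each fiber, and on no component of $P'$. Its norm is a nonzero section of a power of $\widetilde H$. This defines a member of some $|H^M\otimes I_\Gamma|$, supported on the union of $\Gamma$ and the image of $\{s=0\}$.

Let $C$ be an integral curve in this hypersurface, not contained in $\Gamma$. Some integral curve of $\{s=0\}$ maps onto $C$, with degree $e\le n$. Then $p\cdot n!$ divides $e\deg(L|_C)$, so $p$ divides $\deg(L|_C)$.
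\end{proof}

\begin{corollary}\label{cor:embed}
A $p$-null line bundle on a projective variety $Y$ extends to a $p$-null line bundle on a smooth projective variety $V\supsetneq Y$.
\end{corollary}

\begin{proof}
Embed $Y$ in a product $P_1$ of two projective spaces to which the line bundle extends, and then in $P=P_1\times\P^n$ via a point of $\P^n$, where $n>\dim Y+1$. Let $V$ be a very general hypersurface containing $Y$, as in Lemma \ref{lem:kollar}. It is smooth away from $Y$ by Bertini's theorem. To be singular at a given point of $Y$ imposes at least $n$ linear conditions, so $V$ is also smooth along $Y$. Being ample, it is connected.
\end{proof}

\subsection{Ramified covers}

\begin{proposition}\label{prop:ram}
Let $L$ be $p$-null on a projective variety $Y$ of dimension $d\ge2$, and let $J\subset\sO_Y$ be an ideal whose zero set $S$ is finite. Let $y$ be a homogeneous polynomial of degree $d-1$, with rational coefficients, in first Chern classes of line bundles on $Y$. Suppose that
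\begin{enumerate}
\item[(a)] $\deg(y\cdot D)\in\Z$ for every prime divisor $D\subset Y$ disjoint from $S$;
\item[(b)] $\deg(y\cdot L\cdot Y)\notin p\Z$.
\end{enumerate}
Let $M\ge1$. Then there are a generically finite surjection $\pi:X\to Y$ from a smooth projective variety, an effective divisor $E'$ with $J\sO_X=\sO_X(-ME')$, and a $p$-null line bundle $L'$ on $X$, trivial near $E'$, such that $\deg(\pi^*y\cdot L')\notin p\Z$.
\end{proposition}

\begin{proof}
Choose $n$ such that $J$ has $n$ generators at each point of $S$. Suppose that, for some $i<n$, at each point of $S$ we have
\begin{equation}\label{eq:J}
J=(g_1^M,\ldots,g_i^M,z_{i+1},\ldots,z_n).
\end{equation}
We construct a generically finite $Y'\to Y$, finite over $S$, and a $p$-null line bundle on $Y'$, for which (a), (b) and \eqref{eq:J} hold with $i+1$ in place of $i$.

\noindent\textbf{Step 1.} Let $Y\subset V$ and $L_V$ be given by Corollary \ref{cor:embed}, and fix $o\in V\setminus Y$. For each $s\in S$, choose a smooth complete intersection curve in $V$ through $s$ and $o$, all of the same large multidegree. Over an affine neighborhood $Y_0$ of $S$, lift their equations to equations on $Y_0\times V$ that vanish on the graph $\Delta$ of $Y\subset V$ and on $O=Y\times\{o\}$. After shrinking $Y_0$, we obtain a smooth projective family of connected curves $C\subset Y_0\times V$ over $Y_0$, with the sections $\Delta$ and $O$.

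Let $m$ exceed twice the genus of the fibers, and put $\sM=\sO_C(\Delta+(Mm-1)O)$. Let $\mathfrak m$ be the ideal of $S$, and let $C'\subset C$ be the subscheme defined by $\mathfrak mJ$. On each fiber, $\sM$ has degree $Mm$, so it is an $M$-th power there. The map $\Pic(C')\to\Pic(C'_{\rm red})$ is onto with divisible kernel, since $C'$ is a curve in characteristic $0$. Hence $\sM|_{C'}=\sG^M$ for a line bundle $\sG$.

Neither $\sG$ nor $\sM$ has higher cohomology on the fibers. So we may choose $g\in H^0(C',\sG)$ that is nonzero on each fiber, and $h\in H^0(C',\sM)$ with no common zero with $g$. For the same reason, $g^M-z_{i+1}h$ lifts to a section of $\sM$ on $C$. After shrinking $Y_0$, the zero scheme $Z$ of this section is finite over $Y_0$.

At a point of $Z$ over $S$, the element $h$ is a unit, and $g^M-z_{i+1}h\in\mathfrak mJ\sO_Z$ for local lifts of $g$ and $h$. By Nakayama's lemma,
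\[
J\sO_Z=(g_1^M,\ldots,g_i^M,g^M,z_{i+2},\ldots,z_n).
\]

\noindent\textbf{Step 2.} On the closure of $C$ in $Y\times V$, we have a rational equivalence
\[
[\overline Z]\sim[\Delta]+(Mm-1)[O]+\sum m_a[D_a],
\]
where the prime divisors $D_a$ lie over $Y\setminus Y_0$. Apply $\deg(y\cdot L_V\cdot-)$. The cycle $\Delta$ gives the number in (b), and $O$ gives zero. The push-forward of $L_V\cdot D_a$ to $Y$ vanishes unless the image of $D_a$ is a divisor $D$. In that case it is $[D]$ times the degree of $L_V$ on a general fiber of $D_a\to D$, and this degree is divisible by $p$. As $D$ misses $S$, the contribution of $D_a$ lies in $p\Z$ by (a).

Hence some component $Y'$ of $\overline Z$ has $\deg(y\cdot L_V\cdot Y')\notin p\Z$. We equip it with $L_V|_{Y'}$, with $J\sO_{Y'}$, and with the pull-back of $y$. Condition (a) persists by the projection formula.

\noindent\textbf{Step 3.} Starting from $i=0$ and repeating this $n$ times, we may assume that $J=(g_1^M,\ldots,g_n^M)$ at each point of $S$. The ideals $(g_1,\ldots,g_n)$ define an ideal sheaf with zero set $S$. Let $X$ be a desingularization on which it becomes invertible, say equal to $\sO_X(-E')$. Then $J\sO_X=\sO_X(-ME')$. Let $L'$ be the pull-back of the last $p$-null line bundle. It is trivial near $E'$, because $E'$ maps to a finite set.
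\end{proof}

\subsection{The construction}

\begin{proof}[Proof of Theorem \ref{thm:complex}]
The projective bundle formula gives $T^c(X\times\P^n)=\bigoplus_{i=0}^nT^{c-i}(X)$. So it is enough to treat $c=j=p$.

\noindent\textbf{Step 1.} We construct a class in $K$-theory with a linear Hilbert polynomial. Let $\Sigma\subset\P^3$ be a very general surface of degree $2p$. By the Noether--Lefschetz theorem, $\sO(1)$ is $p$-null on $\Sigma$. Let $Z_1=\P^p$. Let $Z_2=\Sigma$ if $p=2$, and $Z_2=\P^1\times\Sigma^{(p-1)/2}$ if $p$ is odd. On $Z=Z_1\sqcup Z_2$, let $L$ be the very ample line bundle given by $\sO(p)$ on $\P^p$ and $\P^1$, and by $\sO(1)$ on each factor $\Sigma$. It is $p$-null.

The Hilbert polynomial of $\Sigma$ is $pn^2+p(4-2p)n+\chi(\sO_\Sigma)$. That of $\P^1$, or of a line in $Z_1$, is $pn+1$. For $0\le i\le p$, there is thus a subvariety of $Z$ whose Hilbert polynomial is the product of $\lfloor i/2\rfloor$ copies of the first and, if $i$ is odd, one copy of the second. These products form a triangular basis of the lattice $\bigoplus_{i=0}^p\Z\,p^{\lceil i/2\rceil}n^i$. This lattice contains
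\[
(p-1)!\,\big(\chi(Z_1,L^n)-n\big)=(n+1)\prod_{i=1}^{p-1}(pn+i)-(p-1)!\,n,
\]
since the coefficient of $n$ is divisible by $p$, and that of $n^i$ is divisible by $p^{i-1}$ for $i\ge2$. So there is $\omega\in K_0(Z)$ with $\chi(\omega\otimes L^n)=(p-1)!\,n$ for all $n$.

Let $\nu:Z\to\P^{2p}$ be given by general sections of $L$. Being a general projection, it is an embedding apart from finitely many transverse double points. By Riemann--Roch,
\begin{equation}\label{eq:ch}
\ch(\nu_*\omega)\equiv(p-1)!\,L^{2p-1}\mod L^{2p}.
\end{equation}
In particular, if $a_i$ is the rank of $\omega$ on $Z_i$, then $\sum a_i[\nu(Z_i)]=0$ in $\CH^p(\P^{2p})$.

\noindent\textbf{Step 2.} We construct a singular hypersurface. Put $P=\P^{2p}\times\P^1$, $L=\sO(1,0)$, $H=\sO(1,1)$, $\Gamma_i=\nu(Z_i)\times\P^1$ and $\Gamma=\Gamma_1\cup\Gamma_2$. Curves in $\nu(Z)$ lift birationally to $Z$, so $L$ is $p$-null on $\Gamma$. Let $g$ be a general section of $H$. Then $P_0=\{g=0\}$ is smooth, and it is transverse to the branches and to the double lines of $\Gamma$. Put $Z_i'=\Gamma_i\cap P_0$.

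Let $M$ be sufficiently divisible, let $f\in H^0(H^M\otimes I_\Gamma)$ be very general, and put
\[
W=\{f=0\},\qquad Y=\{g^M=f\}.
\]
By Lemma \ref{lem:kollar}, $L$ is $p$-null on $Y$.

We may assume that $H^M\otimes I_\Gamma$ is globally generated. Then $W\cap P_0$ is smooth away from $\Gamma$. On the smooth locus of $\Gamma\cap P_0$, its singular points are the zeros of $df$. This is a general section of a globally generated bundle of rank $p$ on a $p$-fold, so these zeros are nondegenerate. At a double point of $\Gamma\cap P_0$, the quadratic part of $f$ is a general bilinear form in the equations of the two branches. Thus the singular set $S$ of $W\cap P_0$ is finite and contains the double points of $\Gamma\cap P_0$. Near each point of $S$, there are analytic coordinates $(s_1,\ldots,s_p,t_1,\ldots,t_p,g)$ on $P$ with
\begin{equation}\label{eq:node}
f=s_1t_1+\cdots+s_pt_p.
\end{equation}
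The hypersurface $Y$ is smooth away from $\Gamma$ by Bertini's theorem. Along $(Y\cap\Gamma)\setminus S$ it is smooth because $g=0$ and $df\ne0$ there. Being ample with isolated singularities, $Y$ is a variety.

On the smooth variety $Y^\circ=Y\setminus S$, put $x^\circ=\sum a_i[Z_i'\setminus S]$. Pull $\omega$ back to $\bigsqcup(Z_i'\setminus S)$ and push it forward to $Y^\circ$. This gives a lift $\xi^\circ$ of $x^\circ$. Since $Y\cap\Gamma_i$ is the divisor $g^M=0$ on $\Gamma_i$, the pull-back of $\nu_*\omega$ to $Y^\circ$ equals $\xi^\circ\cdot\sum_{i=0}^{M-1}[H^{-i}]$. By \eqref{eq:ch},
\begin{equation}\label{eq:y}
\ch(\xi^\circ)=y+(\text{a $0$-cycle}),\qquad\text{where }y=\frac{(p-1)!}{M}\,L^{2p-1}.
\end{equation}
If $D\subset Y$ is a prime divisor disjoint from $S$, then $\deg(y\cdot D)$ is the Euler characteristic of $\xi^\circ$ on a desingularization of $D$. So it is an integer. Also, $\deg(y\cdot L\cdot Y)=(p-1)!$. These are the conditions (a) and (b) of Proposition \ref{prop:ram}.

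\noindent\textbf{Step 3.} We extend $x^\circ$ to a torsion class on a smooth projective cover. Let $B$ be the reduced singular locus of $W$, so that $B\cap Y=S$. Blow up $B$ in $P$. Let $E$ be the exceptional divisor and $\widetilde W$ the strict transform of $W$. By \eqref{eq:node}, over some Zariski neighborhood of $Y$, the blow-up, $E$ and $\widetilde W$ are smooth, and ${\rm div}(f)=\widetilde W+2E$. We restrict to this neighborhood, and call the blow-up $\widetilde P$.

Let $w_1\in\CH^{p-1}(\widetilde W)$ be the strict transform of $\sum a_i[\Gamma_i]$. By Step 1, its image in $\CH^p(\widetilde P\setminus E)$ is zero. So there is $w_2\in\CH^{p-1}(E)$ such that the images of $w_1$ and $w_2$ in $\CH^p(\widetilde P)$ add up to zero.

Apply Proposition \ref{prop:ram} with $J=I_B\sO_Y$ and the same $M$, to get $\pi:X\to Y$, $E'$ and $L'$. The map $X\to P$ lifts to $\lambda:X\to\widetilde P$, with $\lambda^*E=ME'$. As $f=g^M$ on $X$, we have $\lambda^*\widetilde W=MW'$, where $W'={\rm div}(g)-2E'$. The divisors $W'$ and $E'$ map to the smooth schemes $\widetilde W$ and $E$. So we may define
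\[
x=\lambda^*w_1\cap[W']+\lambda^*w_2\cap[E']\in\CH^p(X).
\]
By the compatibility of refined pull-backs with push-forwards (\cite[\S\S 6.2, 8.1]{Fulton}), $Mx$ is the pull-back under $\lambda$ of the sum of the images of $w_1$ and $w_2$. Hence $Mx=0$, and $x\in\Num^p(X)$.

On $Y^\circ$, the class $w_1\cap[{\rm div}(g)]$ is $x^\circ$. By the same compatibility, $x$ restricts to $\pi^*x^\circ$ on $X\setminus E'$.

\noindent\textbf{Step 4.} The restriction $F^{p+1}K_0(X)\to F^{p+1}K_0(X\setminus E')$ is onto. So $x$ has a lift $\xi$ that restricts to $\pi^*\xi^\circ$. By \eqref{eq:y}, $\ch(\xi)-\pi^*y$ is the sum of a $0$-cycle and a class supported on $E'$. Both are killed by $c_1(L')$, since $L'$ is trivial near $E'$. Riemann--Roch now gives
\[
\chi\big(\xi\cdot([L']-1)\big)=\deg(\pi^*y\cdot L')\notin p\Z.
\]
By Lemma \ref{lem:crit}, the order of $x$ in $T^p(X)$ is divisible by $p$, as required.
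\end{proof}

\end{document}
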